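\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\cV{\mathcal V}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cF{\mathcal F}
\def\emp{\varnothing}
\def\eps{\varepsilon}

\begin{document}

\title{Explicit Optimal Policies and Minimal Buffers\\ for Age and Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the age--distortion tradeoff of \.Inan, Inovan and Telatar. They showed that an optimal sender needs only the last $K$ packets, where $K$ is inversely proportional to the weight on age. We identify the optimal policy: send the oldest packet whose importance exceeds the price of the packets behind it, where prices solve a one-line recursion. The least number of packets that an optimal sender must store is $\Theta(\log K)$, $\Theta(\sqrt K)$ or $\Theta(K)$, according as the most important packets arrive faster than, as fast as, or slower than they can be sent. The exact tradeoff can be computed in quasi-polynomial time in the first case and in subexponential time in the second. For generic sources our running time is optimal up to a polynomial in all three cases, and computing a single optimal cost is NP-hard in general. Finally, we find the high-age asymptotics of the tradeoff for every source, with sharp constants, and attain them with simple policies.
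\end{abstract}

\section{Introduction}

A sender that transmits only now and then must often choose between its freshest packet and an older one that matters more. \.Inan, Inovan and Telatar \cite{IIT} formalized this choice. In their model, staleness is measured by the Age of Information (AoI), and distortion by the importance of the packets that are never sent. Let $\eta$ be the weight on age and $\mu$ the mean time between transmissions. Their main theorem \cite[Theorem 3 and Corollary 1]{IIT} states that an optimal policy can work with the last
\[
K=\lceil (v_{\max}-v_{\min})/(\mu\eta)\rceil
\]
packets, where $v_{\min}$ and $v_{\max}$ are the extreme importance levels. The policy is then found numerically, at a cost exponential in $K$. They report no simple structure in it, and they leave open the high-age regime, where $K$ is large.

In this work, we first describe the optimal policy and prove its optimality without the moment condition imposed on policies in \cite{IIT} (Theorem \ref{thm:price}). The sender may have to look back $K$ slots, but it often needs very few of the packets in that window. We determine the order of this number for every source, and its exact asymptotics for sources with two importance levels (Theorem \ref{thm:buffer}). This leads to a faster exact algorithm. One would like a polynomial one, and we give two obstructions: the number of corners of the tradeoff curve (Theorem \ref{thm:alg}) and NP-hardness (Theorem \ref{thm:hard}). Lastly, we give simple policies that are asymptotically optimal at high age (Theorem \ref{thm:high}), as asked for in the Discussion of \cite{IIT}.

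\section{Related Work}

The study of AoI goes back to Kaul et al.\ \cite{Kaul}. Our model and its formulation as a Markov decision process are from \cite{IIT}; see also \cite{Thesis}. To our knowledge, the results of \cite{IIT} are the best available for this model. Our price recursion builds on their observation that the optimal action for a buffer is either to send its oldest packet or to act as for the remaining suffix. Other models that combine age with distortion appear in \cite{BU,YWS,JPB}. Queues whose packets lose value linearly in time have been studied under adversarial arrivals in \cite{FMN,FN}.

Several of our methods have classical counterparts. Thresholds given by expectations of truncated variables occur in the sequential assignment problem \cite{DLR}. The nesting of policies as a multiplier varies is analogous to Whittle's indexability \cite{Whittle}, and our algorithm is in the spirit of adaptive-greedy index computation \cite{Nino}. Asymptotic delay tradeoffs proved by drift arguments go back to Berry and Gallager \cite{BG}. Logarithmic tradeoffs are known for queues with dropping or arrival control \cite{Neely,QV}, and square-root laws arise in the barrier control of Brownian motion \cite{HT}. The orders of magnitude in Theorem \ref{thm:high} are therefore familiar from other models. Our contribution there is to establish them, with their constants, for the present one.

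\section{Notation}

Buffer contents are strings, written with the oldest packet first. For a string $b$, $l(b)$ is its length, $b_s$ is its $s^{\text{th}}$ letter, and $b_{>s}$ is the part after that letter. Juxtaposition denotes concatenation, $u^n$ is the letter $u$ repeated $n$ times, and $\emp$ is the empty string. We write $\wedge$ and $\vee$ for minimum and maximum, $x^+=x\vee0$ and $x^-=(-x)^+$. Logarithms are natural. Unless stated otherwise, asymptotic notation refers to a fixed source and $\eta\to0$.

\section{Problem Definition}

One packet arrives in each slot. The importance values $V_1,V_2,\dots$ are i.i.d.\ copies of a variable $V$ with support $\cV=\{v_1<\dots<v_m\}\subset[0,\infty)$, $m\ge2$. The sender speaks at times $T_1<T_2<\cdots$. With $T_0=0$, the gaps $Z_i=T_i-T_{i-1}$ are i.i.d.\ copies of a positive integer variable $Z$, independent of the packets. We assume $E[Z^2]<\infty$ and, to exclude a trivial case, $\mu:=E[Z]>1$. We call the pair of laws of $V$ and $Z$ the \emph{source}.

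At time $T_i$ the sender transmits a packet with timestamp $S_i$, where $S_{i-1}<S_i\le T_i$ and $S_0=0$. A policy may use everything observed up to $T_i$, as well as private randomness. Put $W_i=T_i-S_i$. By the law of large numbers, the distortion and the excess age of \cite{IIT} are
\begin{equation}\label{eq:metrics}
D=E\Big[\limsup_{n}\Big(E[V]-\frac1{\mu n}\sum_{i\le n}V_{S_i}\Big)\Big],\qquad
\Delta_e=E\Big[\limsup_n\frac1{\mu n}\sum_{i\le n}W_iZ_{i+1}\Big].
\end{equation}
For $\eta>0$, let $J^*(\eta)$ be the infimum of $D+\eta\Delta_e$ over all policies. A policy that attains it is \emph{optimal}. The achievable region is convex, since the sender can randomize at time zero. Its boundary is therefore
\begin{equation}\label{eq:dual}
D^*(\Delta):=\inf\{D:\Delta_e\le\Delta\}=\sup_{\eta>0}\,\big(J^*(\eta)-\eta\Delta\big),\qquad \Delta>0.
\end{equation}

Throughout, $c:=\mu\eta$, $K_j:=\lceil(v_j-v_1)/c\rceil$ and $K:=K_m$. We write $\nu(b)$ for the number of letters of $b$ other than $v_1$. A \emph{block} $Y=V_1\cdots V_Z$ is the string that arrives between two speaking times. Let $A^{(j)}$ be the number of its letters that are at least $v_j$, and put
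\[
\beta_j=\Pr(V\ge v_j),\qquad \rho_j=E[A^{(j)}]=\mu\beta_j,\qquad \sigma_j^2=\operatorname{Var}(A^{(j)}),\qquad \delta_j=v_j-v_{j-1}\ \ (j\ge2).
\]
The loads $\rho_j$ decrease strictly in $j$. If $j\ge2$ and $\rho_j>1$, let $\zeta_j$ be the root in $(0,1)$ of $E[\zeta^{A^{(j)}}]=\zeta$.

\section{The Age-Distortion Tradeoff}

\subsection{Prices and an Optimal Policy}

Sending an old packet delays the packets behind it. We measure this cost by the \emph{price} $\phi(b)$ of the string $b$ that they form, defined by
\begin{equation}\label{eq:price}
\phi(\emp)=v_1,\qquad \phi(ub)=c+\max\big\{\phi(b),\,E[u\wedge\phi(bY)]\big\},\quad u\in\cV.
\end{equation}

\begin{lemma}\label{lem:price}
Equation \eqref{eq:price} has a unique solution. For all strings $a,b$ and letters $u\le u'$:
\begin{itemize}
\item[(i)] $v_1+c\,l(b)\le\phi(b)\le v_m+c\,l(b)$.
\item[(ii)] $\phi(ab)\le\phi(aub)\le\phi(au'b)$ and $\phi(av_1b)\le\phi(ab)+c$.
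\item[(iii)] If $u\le\phi(b)$, then $\phi(aub)=\phi(av_1b)$.
\item[(iv)] If $b\ne\emp$, then $\phi(b)$ is continuous and strictly increasing in $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterate \eqref{eq:price} starting from the constant $v_1$. The iterates increase and stay below $v_m+c\,l(b)$, so they converge to a solution. Every solution satisfies (i), by induction on $l(b)$. Statements (ii) and (iii) are immediate for $a=\emp$. They follow in general by induction on $l(a)$, for all $b$ at once, because the right side of \eqref{eq:price} is monotone in $\phi$ and grows by at most $c$ when $\phi$ does. For (iii) we also use $u\le\phi(b)\le\phi(bY)$, which comes from (ii).

Let $\phi,\phi'$ be two solutions. The difference $(v_m\wedge\phi')-(v_m\wedge\phi)$ vanishes on strings of length at least $K$. Suppose that its maximum is positive, and choose a maximizer $ub$ with $(\nu,l)$ lexicographically least. Then $b$ is not a maximizer. By \eqref{eq:price}, this forces $u\ne v_1$ and forces $bY$ to be a maximizer almost surely. So some $bv_1^z$ is a maximizer, contrary to our choice. This proves uniqueness.

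The iterates are nondecreasing in $c$. Hence so is $\phi$, and \eqref{eq:price} makes the increase strict. If $c_n\to c$, every pointwise subsequential limit of the corresponding prices solves \eqref{eq:price}. Thus (i) and uniqueness give continuity.
\end{proof}

Since $\phi(bY)\ge\phi(b)$, separating the cases $u\le\phi(b)$ and $u>\phi(b)$ turns \eqref{eq:price} into
\begin{equation}\label{eq:price2}
\phi(ub)=c+\phi(b)+(u-\phi(b))^+-E[(u-\phi(bY))^+].
\end{equation}

\begin{definition}
The pair $(u,b)$ is \emph{live} if $u>\phi(b)$, and \emph{dead} otherwise. The same words apply to a packet of importance $u$ when the newer packets form the string $b$. The \emph{price policy} sends the oldest live packet in the buffer, or the freshest packet if none is live.
\end{definition}

Whether a packet is live depends only on the arrivals. By Lemma \ref{lem:price}(ii), a dead packet stays dead.

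\begin{theorem}\label{thm:price}
The price policy is optimal among all policies. With $V$ independent of $V_1,V_2,\dots$,
\begin{equation}\label{eq:J}
J^*(\eta)=E[V]-\frac g\mu,\qquad g:=v_1+\sum_{k=0}^{K-1}\Pr(Z>k)\,E\big[(V-\phi(V_1\cdots V_k))^+\big].
\end{equation}
\end{theorem}

\begin{proof}
Let $H(b)=\sum_s(b_s-\phi(b_{>s}))^+$. By Lemma \ref{lem:price}(i), only the last $K$ terms can be nonzero. So $H$ is bounded and $g=v_1+E[H(Y)]$. Induction on $l(b)$, using \eqref{eq:price2}, gives
\begin{equation}\label{eq:H}
\phi(b)=g+c\,l(b)+H(b)-E[H(bY)].
\end{equation}
Take any policy. Let $B_i=V_{S_{i-1}+1}\cdots V_{T_i}$, and let $\cF_i$ be the history up to and including the $i^{\text{th}}$ transmission. If $B_i=b$ and its $s^{\text{th}}$ letter is sent, define the regret
\[
R_i=\sum_{k<s}(b_k-\phi(b_{>k}))^++(\phi(b_{>s})-b_s)^+\ge0.
\]
Applying \eqref{eq:H} to $b_{>s}$ yields
\[
V_{S_i}-cW_i+R_i=g+H(B_i)-E[H(B_{i+1})\mid\cF_i].
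\]
By the strong law for bounded martingale differences, the averages of the left side tend to $g$. The identity also shows that $cW_i-R_i$ is bounded. Hence the martingale differences $(cW_i-R_i)(Z_{i+1}/\mu-1)$ are bounded in $L^2$, and their averages tend to zero. Almost surely, then,
\[
\frac1n\sum_{i\le n}\Big(\frac c\mu W_iZ_{i+1}-V_{S_i}\Big)=-g+\frac1{\mu n}\sum_{i\le n}R_iZ_{i+1}+o(1).
\]
By \eqref{eq:metrics} and $Z_{i+1}\ge1$,
\begin{equation}\label{eq:regret}
D+\eta\Delta_e\ge E[V]-\frac g\mu+\frac1{\mu^2}E\Big[\limsup_n\frac1n\sum_{i\le n}R_i\Big].
\end{equation}
The price policy has $R_i=0$ for all $i$; note that if no packet is live, the freshest has importance $v_1=\phi(\emp)$. The strings that it leaves in the buffer form a finite Markov chain in which $\emp$ is accessible from every state. Thus the limits in \eqref{eq:metrics} exist, and its cost is $E[V]-g/\mu$.
\end{proof}

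By Lemma \ref{lem:price}(i), a live packet of importance $v_j$ has age less than $K_j$. This recovers \cite[Theorem 3]{IIT}.

\subsection{The Minimal Buffer Size for an Optimal Policy}

Let $B(\eta)$ be the least $B$ such that some optimal policy never holds more than $B$ packets at the end of a slot. Packets are held with their timestamps, and a discarded packet cannot be sent. Define
\[
N_j:=\min\{n\ge0:\phi(v_j^n)\ge v_j\}\le K_j.
\]
By Lemma \ref{lem:price}(ii), a packet of importance $v_j$ is dead once $N_j$ packets of at least that importance have arrived after it.

\begin{theorem}\label{thm:buffer}
For every $\eta>0$,
\begin{equation}\label{eq:sandwich}
N_m-1\le B(\eta)\le K\wedge\sum_{j=2}^mN_j,
\end{equation}
and for $j\ge2$,
\begin{equation}\label{eq:explicit}
N_j\le1+\frac{\log K_j}{\log(1/\zeta_j)}\quad\text{if }\rho_j>1,\qquad
N_j\le\big\lceil\sigma_j\sqrt{K_j}\,\big\rceil\quad\text{if }\rho_j=1.
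\end{equation}
As $\eta\to0$,
\begin{equation}\label{eq:Nm}
N_m\sim\begin{cases}
\log(1/\eta)/\log(1/\zeta_m),&\rho_m>1,\\
(\sigma_m/\mu)\sqrt{\delta_m/\eta},&\rho_m=1,\\
\xi/(\mu\eta),&\rho_m<1,
\end{cases}
\end{equation}
where $\xi\in(0,v_m-v_1)$ solves $\mu\xi=\int_{v_1}^{v_m-\xi}(1-\mu\Pr(V>w))^+dw$. Consequently, $B(\eta)$ is $\Theta(\log K)$, $\Theta(\sqrt K)$ and $\Theta(K)$ in the three cases. If $m=2$ or $\rho_m=1$, then $B(\eta)\sim N_m$.
\end{theorem}

\begin{proof}See Appendix \ref{app:buffer}.\end{proof}

The two numerical examples of \cite{IIT} have $m=2$ and geometric $Z$. In the first, $\mu=5$ and $\beta_2=0.3$, so $\zeta_2=7/12$. Six stored packets then suffice for exact optimality at $K=17$, and thirteen suffice at $K=1000$. In the second, $\mu=10/3$ and $\beta_2=0.2$, so $B(\eta)\sim K/11$.

\subsection{An Algorithm to Find the $(\Delta_e,D)$ Region, and Its Limits}

Fix $\eta$. We compute the prices for all parameters $c'\ge c$ at once. Let $\bar N_j$ be the integer part of the bound \eqref{eq:explicit} if $\rho_j\ge1$, and let $\bar N_j=K$ otherwise. Form $r(b)$ from $b$ by replacing with $v_1$ all but the last $\bar N_j$ occurrences of $v_j$, for each $j\ge2$. The replaced letters are dead for every $c'\ge c$, so $r$ preserves prices by Lemma \ref{lem:price}(iii). Put
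\[
\cR=\{r(b):l(b)<K\},\qquad P(b,b')=\Pr(r(bY)=b'),\quad b,b'\in\cR.
\]
If $\cL\subset\cV\times\cR$ is the set of live pairs at $c'$, then by \eqref{eq:price2} the prices on $\cR$ solve the linear system
\begin{equation}\label{eq:linear}
x_\emp=v_1,\qquad
x_{ub}=\begin{cases}
c'+x_b,&(u,b)\notin\cL,\\
c'+u-\sum_{b':(u,b')\in\cL}P(b,b')(u-x_{b'}),&(u,b)\in\cL.
\end{cases}
\end{equation}
The algorithm is as follows.
\begin{enumerate}
\item Start with $\cL=\{(u,\emp):u>v_1\}$.
\item Solve \eqref{eq:linear}, obtaining each $x_b$ as an affine function of $c'$.
\item Find the largest $c'$ at which $x_b=u$ for some $(u,b)\notin\cL$ with $b\ne\emp$. If there is none above $c$, stop. Otherwise add all the pairs that attain it to $\cL$, and go to step 2.
\end{enumerate}

Let $C(\eta)$ be the number of corners of $J^*$ in $(\eta,\infty)$. Equivalently, it is the number of edges of the tradeoff curve with slope below $-\eta$. Let $\Lambda$ be $\log^2K$, $\sqrt K\log K$ or $K$, according as $\rho_m>1$, $\rho_m=1$ or $\rho_m<1$. Call a source \emph{generic} if the numbers $\Pr(V=v_j)$, $j\ge2$, and $\Pr(Z=z)$, $z\ge1$, are algebraically independent over $\mathbb Q(v_1,\dots,v_m)$. Generic sources exist in all three cases (Appendix \ref{app:alg}).

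\begin{theorem}\label{thm:alg}
The algorithm finds $J^*$ and the price policies on all of $[\eta,\infty)$ in $e^{O(\Lambda)}$ arithmetic operations. For a generic source, $C(\eta)=e^{\Theta(\Lambda)}$.
\end{theorem}

\begin{proof}See Appendix \ref{app:alg}.\end{proof}

For a generic source, the running time is thus polynomial in the number of edges, and no algorithm can list the edges in time polynomial in $K$. A single value of $J^*$ is also hard to compute when the source is part of the input.

\begin{theorem}\label{thm:hard}
Computing $J^*(\eta)$ exactly, given a rational $\eta$ and a finitely supported rational source, is NP-hard under Turing reductions. This holds even if $K$ and the values of $Z$ are bounded by the length of the input.
\end{theorem}

\begin{proof}See Appendix \ref{app:hard}.\end{proof}

\section{When the Age Becomes Large}

Although the exact curve is complicated, its tail is simple. Let $j^*$ be the largest index with $\rho_{j^*}\ge1$. The distortion floor of \cite[Lemma 5]{IIT} can be written as $D_{\min}=E[V\wedge v_{j^*}]-v_{j^*}/\mu$.

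\begin{definition}
Given quotas $n_1,\dots,n_m$, a packet of importance $v_j$ is \emph{eligible} if fewer than $n_j$ newer packets have importance at least $v_j$. The \emph{quota policy} sends the oldest eligible packet, or the freshest packet if none is eligible.
\end{definition}

\begin{theorem}\label{thm:high}
As $\eta\to0$, the following hold with $j=j^*$.
\begin{itemize}
\item[(a)] If $j=1$, then $J^*(\eta)-D_{\min}\sim\eta\Delta_0$, where $\Delta_0=\dfrac{\beta_2E[Z(Z-1)]}{2(1-\rho_2)}$.
\item[(b)] If $j\ge2$ and $\rho_j>1$, then $J^*(\eta)-D_{\min}\sim\dfrac{\eta\log(1/\eta)}{\beta_j\log(1/\zeta_j)}$.
\item[(c)] If $\rho_j=1$, then $J^*(\eta)-D_{\min}\sim\sigma_j\sqrt{\delta_j\eta}$.
\end{itemize}
The cost of the following quota policy has the same asymptotics. Take $n_k=\infty$ for $k>j$. In case (b), take $n_j=\lceil\log(1/\eta)/\log(1/\zeta_j)\rceil$. In case (c), put $h=(\sigma_j/\mu)\sqrt{\delta_j/\eta}$ and $n'=\lceil\sqrt h\,\rceil$; take $n_j=\lceil h\rceil+n'$ and, if $j\ge3$, $n_{j-1}=n'$. All other quotas are zero.
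\end{theorem}

\begin{proof}See Appendix \ref{app:high}.\end{proof}

\begin{corollary}
In case (a), $D^*(\Delta)=D_{\min}$ if and only if $\Delta\ge\Delta_0$. In cases (b) and (c) respectively, as $\Delta\to\infty$,
\[
\log\big(D^*(\Delta)-D_{\min}\big)\sim-\beta_j\log(1/\zeta_j)\,\Delta,\qquad
D^*(\Delta)-D_{\min}\sim\frac{\sigma_j^2\delta_j}{4\Delta}.
\]
\end{corollary}

\begin{proof}
In case (a), the quota policy attains $(\Delta_0,D_{\min})$ by Appendix \ref{app:high}, and \eqref{eq:dual} gives $D^*(\Delta)>D_{\min}$ for $\Delta<\Delta_0$. For the other cases, $J^*$ is bounded, so only small $\eta$ matter in \eqref{eq:dual} when $\Delta$ is large. Now use $\sup_\eta(a\eta\log(1/\eta)-\eta\Delta)=ae^{-1-\Delta/a}$ and $\sup_\eta(a\sqrt\eta-\eta\Delta)=a^2/(4\Delta)$.
\end{proof}

In the first example of \cite{IIT}, the optimal exponent is $0.3\log(12/7)\approx0.162$. The formulas given there for the strategies S1 and S3 yield only $\log(8/7)\approx0.134$. Those strategies count slots, whereas the quota policy counts important packets.

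\section{Discussion}

The price recursion gives the optimal policy for every source and every weight. The load of the most important packets determines the order of the memory that this policy needs and, generically, the complexity of the tradeoff curve. The load at the level $v_{j^*}$ determines the form of the tail of the curve.

Some questions remain. When $m\ge3$ and $\rho_m\ne1$, we have the order of $B(\eta)$ but not its leading constant. The lower bound on $C(\eta)$ uses genericity, so it does not cover geometric $Z$; every other result does, apart from Theorem \ref{thm:hard}, which constructs its own sources. That theorem uses a growing alphabet and high precision. It leaves open both the complexity of a single value of $J^*$ for a fixed source and the existence of a fully polynomial approximation scheme.

\appendix

\subsection{Three Facts on Random Walks}

\begin{itemize}
\item[(F1)] The maximum of a random walk whose i.i.d.\ steps have negative mean and finite variance has finite mean \cite{KW}. In particular, for i.i.d.\ Bernoulli$(\beta)$ variables $\chi_r$ and $\eps>0$, the variable
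$\Gamma_\eps=\sup_{k\ge0}\big(|\chi_1+\dots+\chi_k-\beta k|-\eps k\big)$
has finite mean.
\item[(F2)] If $j\ge2$ and $\rho_j>1$, a walk with steps $A^{(j)}-1$ ever falls $n$ below its start with probability $\zeta_j^n$. This is the extinction probability of a branching process with $n$ ancestors.
\item[(F3)] Let $\rho_j=1$, $A=A^{(j)}$ and $f_k(x)=((k-x)^+)^2$. For integers $k,x\ge0$,
\[
E\big[(A-1)^2\mathbf 1\{A\le k-x\}\big]\le E[f_k(x+A-1)]-f_k(x)\le\sigma_j^2\,\mathbf 1\{x\le k\}.
\]
Indeed, $f_k(x+y)-f_k(x)-f_k'(x)y$ lies in $[0,y^2]$, and it equals $y^2$ if $x,x+y\le k$. For $x>k$ all terms vanish.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:buffer}}\label{app:buffer}

\subsubsection{The bounds \eqref{eq:sandwich}}
Among the buffered packets of age less than $K$, retain the $N_j$ newest of importance $v_j$, for each $j\ge2$. All other packets are dead. By Lemma \ref{lem:price}(iii), treating them as $v_1$ changes no price. So the price policy can be run from the retained packets and the current arrival. This is the upper bound.

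For the lower bound, let $z_0$ be the least value of $Z$. Lemma \ref{lem:price}(ii) gives $\phi(v_ma)\ge c+(v_m\wedge\phi(av_1^{z_0}))$. Hence
\begin{equation}\label{eq:survive}
\phi(v_ma)\le v_m\quad\Longrightarrow\quad\phi(av_1)\le\phi(av_1^{z_0})<v_m.
\end{equation}
The positive values of the regret are bounded away from zero. Indeed, $R_i\ge c$ if $W_i>K$, and otherwise $R_i$ is determined by $W_i$ and the last $K+1$ letters of the buffer. By \eqref{eq:regret}, under any optimal policy the indices with $R_i>0$ almost surely have density zero.

Put $N=N_m$, and let $z_1\ge2$ be a possible value of $Z$. Consider $N$ consecutive blocks $v_m^{z_1}$ followed by $N$ blocks $v_1^{z_0}$. This pattern has positive frequency, so it almost surely occurs with zero regret throughout. During such an occurrence no live packet is skipped, and the string left after each transmission has price at most $v_m$.

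In the first half, a packet $v_m$ with fewer than $N$ packets behind it is live. By induction, the transmission after the $k^{\text{th}}$ block therefore has age at least $k\wedge(N-1)$. Since $\phi(v_m^{N+1})>v_m$, the first half leaves the string $v_m^w$ with $N-1\le w\le N$. By \eqref{eq:survive}, these $w$ packets are sent one after another in the second half. All of them must have been held, so $B(\eta)\ge N-1$.

\subsubsection{Upper bounds on $N_j$ when $\rho_j\ge1$}
Fix $j\ge2$ and drop the subscript from $\beta,\sigma,\delta,\zeta$. Call a letter \emph{marked} if it is at least $v_j$, and put $\psi=(v_j-\phi)^+$. By \eqref{eq:price},
\begin{equation}\label{eq:sub}
\psi(ub)\le(\psi(b)-c)^+\ \text{ for all }u,\qquad \psi(ub)\le(E[\psi(bY)]-c)^+\ \text{ for marked }u.
\end{equation}
Define the \emph{scan} $b^{(0)},b^{(1)},\dots$ as follows. Each step deletes the first letter and, if it was marked, appends a fresh block. The appended letters, read in order, are i.i.d.\ copies of $V$. The number $X_k$ of marked letters present after $k$ marked deletions is a walk with steps $A^{(j)}-1$.

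Start from $v_j^{L+d}$, where $L\ge0$ and $d\ge1$, and suppose that $\psi(v_j^{L+d})>0$. Let $\theta$ be the first step at which $\psi=0$ or only $L$ marked letters remain. Let $\kappa$ be the number of marked deletions up to that step. It is a stopping time for the sequence of blocks, and $1\le\kappa\le\theta$. By \eqref{eq:sub}, $\psi(b^{(t)})-ct$ is a submartingale up to $\theta$. As $\psi$ is bounded, $E[\theta]<\infty$, and Lemma \ref{lem:price}(ii) gives
\begin{equation}\label{eq:up}
0<\psi(v_j^{L+d})\le\psi(v_j^L)\Pr(X_\kappa=L)-cE[\theta].
\end{equation}

If $\rho_j>1$, take $L=0$. By (F2), $c<(v_j-v_1)\zeta^d$. This proves the first bound in \eqref{eq:explicit}.

If $\rho_j=1$, then (F3) applied to $f_{L+d}$ gives $d^2\Pr(X_\kappa=L)\le\sigma^2E[\kappa]$. Since $\kappa\le\theta$, \eqref{eq:up} shows that
\begin{equation}\label{eq:kill}
\psi(v_j^{L+d})=0\quad\text{whenever}\quad d\ge\sigma\sqrt{\psi(v_j^L)/c}.
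\end{equation}
The case $L=0$ is the second bound in \eqref{eq:explicit}.

To get the sharp constant when $j=m$ and $\rho_m=1$, take $L=N_{m-1}=O(\log K)$; here $N_1=0$. Then $\psi(v_m^L)\le\delta$. By (F1) applied to the appended letters, $\kappa\le L+d+(\beta+\eps)\theta+\Gamma_\eps$. For $d=\lceil\sigma\sqrt{\delta(\beta+\eps)/c}\,\rceil$, either $\psi(v_m^{L+d})=0$ or \eqref{eq:up} gives
\[
\psi(v_m^{L+d})\le c\Big(\frac{E[\kappa]}{\beta+\eps}-E[\theta]\Big)\le O(\sqrt c).
\]
By \eqref{eq:kill}, a further $O(c^{-1/4})$ letters make $\psi$ vanish. Since $\beta=1/\mu$ and $\eps$ is arbitrary, $N_m\le(1+o(1))h$, where $h:=\sigma\sqrt{\delta/(c\mu)}=(\sigma/\mu)\sqrt{\delta/\eta}$.

\subsubsection{Lower bounds on $N_m$ when $\rho_m\ge1$}
Let $j=m$ and $\hat\psi=\psi\wedge\delta$. For $u<v_m$ we have $\phi(ub)\le c+(\phi(b)\vee v_{m-1})$, so $\hat\psi(ub)\ge\hat\psi(b)-c$. By \eqref{eq:price2}, $\psi(v_mb)=(E[\psi(bY)]-c)^+$, so $\hat\psi(v_mb)\ge E[\hat\psi(bY)]-c$. Thus $\hat\psi(b^{(t)})-ct$ is a supermartingale until the string is empty, and $\hat\psi(\emp)=\delta$.

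Start from $v_m^n$. Let $\kappa$ be an integrable stopping time of the walk, no later than its hitting time $\kappa_0$ of zero. Stop the scan at the $\kappa^{\text{th}}$ marked deletion if $X_\kappa>0$, and at the empty string otherwise. By Wald's identity, the mean number of steps is at most $n+\mu E[\kappa]$. Hence
\begin{equation}\label{eq:low}
\psi(v_m^n)\ge\delta\Pr(X_\kappa=0)-c(n+\mu E[\kappa]).
\end{equation}

Let $\rho_m>1$ and $0<\zeta'<\zeta$. Choose $M$ such that the walk falls by one within $M$ steps with probability at least $\zeta'$. Taking $\kappa=\kappa_0\wedge Mn$ gives
\begin{equation}\label{eq:low1}
\psi(v_m^n)\ge\delta(\zeta')^n-O(cn).
\end{equation}
Letting $\zeta'\uparrow\zeta$ completes the first case of \eqref{eq:Nm}.

Let $\rho_m=1$ and $1\le n<h$. Take $\kappa$ to be the exit time of $(0,h)$. Wald's identities give $E[X_\kappa]=n$ and $E[X_\kappa^2]=n^2+\sigma^2E[\kappa]$. In particular, $\Pr(X_\kappa=0)\ge1-n/h$. If the last step is $A_\kappa-1$, then $X_\kappa\le h+A_\kappa$. So for $0<\eps<1$,
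\[
X_\kappa^2\le hX_\kappa+2\eps h^2+(1+1/\eps)A_\kappa^2\,\mathbf 1\{A_\kappa>\eps h\}.
\]
Bounding the last term by its sum over all steps shows that its mean is $o(E[\kappa])$. Therefore $\sigma^2E[\kappa]\le n(h-n)+o(h^2)$, and \eqref{eq:low} becomes
\begin{equation}\label{eq:low2}
\psi(v_m^n)\ge\delta(1-n/h)^2-o(1).
\end{equation}
This completes the second case of \eqref{eq:Nm}.

\subsubsection{The case $\rho_m<1$}
Fix $y\le v_m$ and $0<x<y-v_1$. Start from $v_m^n$ with $n=\lfloor x/c\rfloor$. Modify the scan so that step $t$ appends a block exactly when the deleted letter exceeds $y_t:=y-ct$. Put $M_t=\phi(b^{(t)})-y_t$. If $b^{(t-1)}=ub$, then $M_{t-1}=\max\{\phi(b),E[u\wedge\phi(bY)]\}-y_t$. Consequently,
\begin{align*}
-E[(\phi(bY)-y_t)^-]\le M_{t-1}&\le E[\phi(bY)]-y_t&&\text{if }u>y_t,\\
\phi(b)-y_t\le M_{t-1}&\le(\phi(b)-y_t)^+&&\text{if }u\le y_t.
\end{align*}
So $M_t^+$ and $M_t^-$ are both submartingales.

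Stop when the string is empty or at $t_1=\lfloor(y-v_1)/c\rfloor$, whichever comes first. Let $p$ be the probability that the final string is empty. If it is empty, the final value of $M$ lies in $[v_1-y,0]$. Otherwise that value is positive and at most $v_m+c\,l(b^{(t_1)})$, which is bounded in $L^2$ as $c\to0$. It follows that
\begin{equation}\label{eq:fluid}
-O(p)\le\phi(v_m^n)-y\le O\big(\sqrt{1-p}\,\big).
\end{equation}

The first $n$ steps all append a block. Let $U_1,U_2,\dots$ be the appended letters and $Z_1,Z_2,\dots$ the block lengths. For $t\ge n$, as long as the scan runs, the length of the string is
\[
n-t+Z_1+\dots+Z_{k(t)},\qquad k(t)=n+\#\{r:n<r\le t,\ U_{r-n}>y_r\}.
\]
By Kolmogorov's inequality, $c$ times this expression differs from
\[
\mu x-\int_{y_t}^{y-x}(1-\mu\Pr(V>w))\,dw
\]
by $o(1)$ in probability, uniformly in $n\le t\le t_1$. The integrand is nondecreasing in $w$. So the minimum over $y_t\in[v_1,y-x]$ is
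\[
F(x,y)=\mu x-\int_{v_1}^{y-x}(1-\mu\Pr(V>w))^+dw.
\]
Thus $p\to0$ if $F(x,y)>0$, and $p\to1$ if $F(x,y)<0$. The function $F$ is continuous, it increases strictly in $x$, and $F(\xi,v_m)=0$.

For $x>\xi$, take $y=v_m$. Then \eqref{eq:fluid} gives $\phi(v_m^n)\ge v_m-o(1)$. Each further letter adds at least $c$ to the price, so $cN_m\le x+o(1)$. For $x<\xi$, take $y<v_m$ with $F(x,y)<0$. Then
\begin{equation}\label{eq:low3}
\limsup_{c\to0}\phi\big(v_m^{\lfloor x/c\rfloor}\big)\le y<v_m.
\end{equation}
Hence $cN_m\to\xi$, which proves \eqref{eq:Nm}. The assertions on $B(\eta)$ now follow from \eqref{eq:sandwich} and \eqref{eq:explicit}, since $\rho_m\ge1$ implies $\rho_j>1$ for all $j<m$.

\subsection{Proof of Theorem \ref{thm:alg}}\label{app:alg}

\subsubsection{The algorithm}
System \eqref{eq:linear} has the form $x=Mx+y$ with $M$ substochastic. If it were singular, some nonempty set of strings would be closed under $M$ and have all row sums equal to one. Choose a member $ub$ of this set with $(\nu,l)$ least. If $(u,b)$ is dead, the set contains $b$. If it is live, then $u\ne v_1$ and the set contains $bv_1^{z_0}$. Both contradict the choice, so the solution is unique.

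The initial $\cL$ is correct for large $c'$. By Lemma \ref{lem:price}(iv), a pair with $b\ne\emp$ changes status at most once as $c'$ decreases: it becomes live just below the point where $\phi(b)=u$. Between such points, the solution of \eqref{eq:linear} is the true price. By continuity, step 3 therefore finds the next change correctly, and there are at most $m|\cR|$ changes. Between changes the policy is fixed, so $J^*$ is affine.

Since $r(r(b)u)=r(bu)$, the matrix $P$ and the expectations in \eqref{eq:J} are obtained from the first $K$ powers of the matrix that appends one letter. The total work is thus polynomial in $K$ and $|\cR|$. Finally, $|\cR|\le m^K\wedge K^{1+\sum_j\bar N_j}=e^{O(\Lambda)}$.

\subsubsection{Ties produce corners}

\begin{lemma}\label{lem:corner}
Suppose that at the weight $\eta$ we have $\phi(b)=u$ for some $u\in\cV$ and $b\ne\emp$, and that $\Pr(cZ>v_m-v_1)>0$. Then $J^*$ has a corner at $\eta$.
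\end{lemma}

\begin{proof}
Take a possible value $z$ of $Z$ with $cz>v_m-v_1$. Then $z>l(b)$ by Lemma \ref{lem:price}(i). Let $c'<c$ satisfy $c'z>v_m-v_1$, and run the two price policies on the same arrivals. Every packet that is live at $c$ is live at $c'$. By induction, the selections satisfy $S_i'\le S_i$ for all $i$.

Whenever the block $v_1^{z-l(b)-1}ub$ arrives, the $c'$-policy sends the displayed $u$ and the $c$-policy sends a newer packet. Their excess ages thus differ by at least the probability of this block, however close $c'$ is to $c$. The excess age of an optimal policy is a supergradient of the concave function $J^*$, so $J^*$ has a corner.
\end{proof}

\subsubsection{Counting corners}
Suppose that $n\ge1$ and $\phi(v_m^n)+ck<v_m$. By Lemma \ref{lem:price}(ii), all $\binom{n+k}n$ strings with $n$ letters $v_m$ and $k$ letters $v_1$ have price below $v_m$. Each such $b$ has price exactly $v_m$ at a unique parameter $\gamma(b)>c$. A generic $Z$ has full support, so $\gamma(b)/\mu$ is a corner by Lemma \ref{lem:corner}. We show that these corners are distinct.

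Suppose that $\gamma(b)=\gamma(b')=\gamma$. Write \eqref{eq:linear} for all strings of length less than $K$, without the reduction $r$, and with $\cL$ the live set at $\gamma$. Keep $\cL$ fixed and regard the probabilities as indeterminates, with $\Pr(V=v_1)=1-\sum_{j\ge2}\Pr(V=v_j)$. By Cramer's rule, the determinant times $v_m-x_b$ equals $F_b-c'G_b$. Here $F_b$ and $G_b$ are polynomials over $\mathbb Q(v_1,\dots,v_m)$ in finitely many of the probabilities. At their true values, $F_b=\gamma G_b$ and $F_{b'}=\gamma G_{b'}$. By genericity, $F_bG_{b'}=F_{b'}G_b$ holds identically.

Now substitute $\Pr(V=v_1)=1$, $\Pr(Z=1)=t$, and zero for all other probabilities. The system becomes triangular with respect to $l+\nu$, with determinant one. For strings $v_1a$ and $v_ma$ whose true price at $\gamma$ is at most $v_m$, \eqref{eq:survive} shows that it reads
\[
v_m-x_{v_1a}=(v_m-x_a)-c',\qquad v_m-x_{v_ma}=t(v_m-x_{av_1})-c'.
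\]
The strings on the right again have true price at most $v_m$. For $b=v_1^{k_0}v_mv_1^{k_1}\cdots v_mv_1^{k_n}$, iteration gives
\[
F_b=(v_m-v_1)t^n,\qquad G_b=\sum_{i<n}(k_i+1)t^i+(k_n+n)t^n.
\]
Hence $G_b=G_{b'}$, and so $b=b'$. We conclude that $C(\eta)\ge\binom{n+k}n$.

By \eqref{eq:low1}, \eqref{eq:low2} and \eqref{eq:low3}, the following choices of $(n,k)$ are admissible in the three cases:
\[
\Big(\Big\lfloor\frac{\log K}{3\log(1/\zeta')}\Big\rfloor,\lfloor\sqrt K\rfloor\Big),\qquad
\big(\lfloor h/2\rfloor,\Theta(K)\big),\qquad
\big(\lfloor\xi/(2c)\rfloor,\Theta(K)\big).
\]
Each gives $\binom{n+k}n=e^{\Omega(\Lambda)}$, which proves the theorem.

To obtain a generic source in any of the three cases, choose algebraically independent probabilities for $V$, and a law of $Z$ with full support and the required mean. For every $z$, add $(\eps_z,-2\eps_z,\eps_z)$ to the masses at $z,z+1,z+2$, where the $\eps_z$ are independent and uniform on sufficiently small intervals. This preserves the mean. The masses at $1,\dots,z$ have a joint density for every $z$, so the result is almost surely generic.

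\subsection{Proof of Theorem \ref{thm:hard}}\label{app:hard}

We reduce from Exact Cover by 3-Sets, which is NP-complete \cite{GJ}. Given a family of triples in $\Omega=\{0,\dots,3n-1\}$, it asks whether $n$ of them partition $\Omega$. In this proof all implied constants are absolute.

Let $M=2n(n+1)^{3n}$ and $w(T)=M^{-1}\sum_{e\in T}(n+1)^e<1/(2n)$ for $T\subseteq\Omega$. Let $\eps=M^{-C}$, where $C$ is a large even constant. The alphabet consists of
\[
0,\qquad u_0=2n+\eps\big(w(\Omega)+n(n+1)/2\big),\qquad 2n+w(T)\ \text{ for each triple }T\text{ of the family}.
\]
The nonzero letters are equally likely and have total probability $\eps^2$. Let $Z=1$ with probability $1-\eps$, and $Z=2n+1$ otherwise. Consider the interval $|c-1|\le\eps^{3/2}$. On it $(2n+1)c>v_m$, so $K\le2n+1$ and Lemma \ref{lem:corner} applies. All the numbers have polynomially many bits.

Put $\lambda(b)=l(b)+\nu(b)$. We have $\phi(0b)=c+\phi(b)$. For $u\ne0$, we have $\phi(ub)\ge c+(u\wedge\phi(b0))$ and $\lambda(b0)=\lambda(ub)-1$. Induction on $\lambda$ gives $\phi(b)\ge(c\lambda(b))\wedge(2n+c)$. Hence $\phi(b)>v_m$ when $\lambda(b)>2n$.

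If $u\ne0$ and $\phi(b0)<2n$, then $(u,b)$ is live, and \eqref{eq:price2} gives
\[
\phi(ub)=c+\phi(b0)+\eps(u-\phi(b0))+O(n\eps^2).
\]
A second induction on $\lambda$, in which each step adds an error $O(n^2\eps^2)$, now yields
\[
\phi(b)=c\lambda(b)+\eps\sum_{s:b_s\ne0}(b_s-\lambda(b)+s)+O(n^3\eps^2)\qquad\text{for }\lambda(b)\le2n.
\]
So a tie $\phi(b)=u$ with $b\ne\emp$ requires $\lambda(b)=2n$ and $u=u_0$. For $\lambda(b)=2n$,
\[
\phi(b)-u_0=2n(c-1)+\eps\,e(b)+O(n^3\eps^2),\qquad
e(b)=\sum_{s:b_s\ne0}s-\frac{n(n+1)}2+\sum_Tw(T)-w(\Omega).
\]
The last sum runs over the triples whose letters occur in $b$, with multiplicity. It has at most $n$ terms.

The number $e(b)$ is a multiple of $1/M$. If it is nonzero, $b$ has no tie in the interval. If it is zero, $\phi(b)-u_0$ changes sign, so there is a tie in the interior. Now $e(b)=0$ forces $\sum_Tw(T)=w(\Omega)$, because both lie in $[0,1/2)$. There are no carries in base $n+1$, so the triples partition $\Omega$. Conversely, an exact cover gives a string of length $n$ with $\lambda(b)=2n$ and $e(b)=0$.

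Without an exact cover, the price policy is therefore constant on the interval and $J^*$ is affine there. With one, $J^*$ has an interior corner by Lemma \ref{lem:corner}. As $J^*$ is concave, its values at the two endpoints and the midpoint distinguish these cases.

\subsection{Proof of Theorem \ref{thm:high}}\label{app:high}

\subsubsection{Preliminaries}
Let $j=j^*\vee2$, and drop the subscript $j$ from $\beta,\rho,\sigma,\delta,\zeta$. Call a packet marked if its importance is at least $v_j$. Let $A_i$ and $Q_i$ count the marked packets with timestamps in $(T_{i-1},T_i]$ and $(S_i,T_i]$, respectively. Put $I_i=\mathbf 1\{V_{S_i}<v_j\}$ and $X_i=Q_{i-1}+A_i-1$. Every policy satisfies $X_i\ge-1$ and $Q_i\le X_i+I_i$. Reading the marks backwards from $T_i$, (F1) gives
\begin{equation}\label{eq:QW}
E\big[(|Q_i-\beta W_i|-\eps W_i)^+\big]\le E[\Gamma_\eps].
\end{equation}

Under the price policy and our quota policies, the strings left in the buffer form a Markov chain that can reach $\emp$ from every state and can stay there. We show below that $\sup_iE[Q_i]<\infty$ for the quota policies. By \eqref{eq:QW} all these chains are then tight, hence positive recurrent. Bars denote stationary means, and probabilities without a time index are stationary. The ergodic theorem and Fatou's lemma give
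\begin{equation}\label{eq:QWbar}
\Delta_e=\bar W,\qquad|\bar Q-\beta\bar W|\le\eps\bar W+E[\Gamma_\eps].
\end{equation}
Write $v=v_{j^*}$. Then
\begin{equation}\label{eq:loss}
\mu(D-D_{\min})=\overline{(v-V_S)^+}+\Big(\mu E[(V-v)^+]-\overline{(V_S-v)^+}\Big).
\end{equation}
The bracket is nonnegative, since no packet is sent twice. It vanishes for our quota policies, which skip no packet above $v$. In cases (b) and (c), the first term is at least $\delta\bar I$.

\subsubsection{Case (a)}
The quota policy has $Q_i=X_i^+$ and $\rho<1$, so $\sup_iE[Q_i]<\infty$ by (F1). By \eqref{eq:loss}, $D=D_{\min}$. Stationary means in $Q_i=X_i+I_i$ and $Q_i^2=X_i^2-I_i$ give
\[
\bar Q=\frac{E[A_1(A_1-1)]}{2(1-\rho)}=\frac{\beta^2E[Z(Z-1)]}{2(1-\rho)}.
\]
Every marked packet is sent, and unmarked packets are sent only at age zero. So $\bar W$ is the mean waiting time that marked packets accumulate between two speaking times. This is $\mu\bar Q+\beta E[Z(Z-1)]/2=\Delta_0$.

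For the converse, let $\tilde\phi(b)=v_1+c\,(l(b)+\mu\nu(b)/(1-\rho))$. It satisfies $\tilde\phi(v_1b)=c+\tilde\phi(b)$ and $\tilde\phi(ub)=c+E[\tilde\phi(bY)]$ for $u\ne v_1$. Hence it dominates the iterates in Lemma \ref{lem:price}, and $\phi(b)\to v_1$ for each $b$ as $c\to0$.

Run the price and quota policies on the same arrivals. Every live packet is eligible, so the price policy has the smaller $W_i$ for each $i$. In particular, it empties its buffer whenever the quota policy does. On any given cycle between two such times, the policies agree once $c$ is small enough. By dominated convergence and the renewal reward theorem, the excess age of the price policy tends to $\Delta_0$. Since $D\ge D_{\min}$, (a) follows.

\subsubsection{Two estimates for the quota policies in (b) and (c)}
Put $n=n_j$. We first show that
\begin{equation}\label{eq:backlog}
\sup_iE[(Q_i-n)^+]=O(1),\quad\text{uniformly in }\eta.
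\end{equation}
If $j=m$, then $Q_i<n$. Otherwise, number the marked packets in order of arrival. Let $\chi_r$ indicate that the $r^{\text{th}}$ one has importance above $v_j$, and extend $\chi$ to $r\le0$ by independent copies. The $\chi_r$ are i.i.d.\ with mean $\alpha=\beta_{j+1}/\beta_j$, and they are independent of the $A_i$.

Put $M_i=A_1+\dots+A_i$. Call the $r^{\text{th}}$ marked packet \emph{overdue} at $T_i$ if $\chi_r=1$ and $r\le M_i-n$. If the buffer contains an overdue packet, then an overdue packet is sent, because all other eligible packets are newer. So the number $U_i$ of overdue packets left after the $i^{\text{th}}$ transmission satisfies
\[
U_i\le(U_{i-1}+A_i'-1)^+,\qquad A_i'=\sum_{r=M_{i-1}-n+1}^{M_i-n}\chi_r.
\]
The $A_i'$ are i.i.d.\ copies of $A^{(j+1)}$, whose mean is less than one. By (F1), $E[U_i]=O(1)$. If $Q_i>n$, then $U_i$ is the sum of the $Q_i-n$ terms of $\chi$ that end at $M_i-n$. Applying (F1) to $\chi$, read backwards from there, gives $(\alpha/2)(Q_i-n)^+\le U_i+\Gamma_{\alpha/2}$. This proves \eqref{eq:backlog}.

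Next, let $k$ be the least index with $n_k>0$, and suppose that $\rho_k>1$. We claim that
\begin{equation}\label{eq:starve}
\Pr(V_S<v_k)\le\zeta_k^{n_k}.
\end{equation}
Let $\tilde Q_i$ and $\tilde A_i$ be the analogues of $Q_i$ and $A_i$ for the level $v_k$. The $n_k$ newest packets of importance at least $v_k$ are eligible. Hence $\tilde Q_i\ge(n_k\wedge(\tilde Q_{i-1}+\tilde A_i))-1$, and $V_{S_i}<v_k$ requires $\tilde Q_{i-1}+\tilde A_i=0$. Unrolling the recursion, this event requires either $\sum_{r\le i}(\tilde A_r-1)<0$ or $\sum_{t<r\le i}(\tilde A_r-1)\le-n_k$ for some $t$. The first has vanishing probability as $i\to\infty$, and (F2) bounds the second. This proves \eqref{eq:starve}.

\subsubsection{Case (b)}
For the quota policy, \eqref{eq:loss} and \eqref{eq:starve} give $D-D_{\min}=O(\zeta^n)=O(\eta)$. By \eqref{eq:QWbar} and \eqref{eq:backlog}, $\Delta_e\le(1+o(1))n/\beta$. This is the upper bound.

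Now take the price policy and $0<z<\zeta$, so that $E[z^{A_1-1}]>1$. We have $z^{Q_i}\ge z^{X_i}-I_i/z$. Stationary means and Jensen's inequality give
\[
\bar I\ge z\big(E[z^{A_1-1}]-1\big)z^{\bar Q}.
\]
By the upper bound and \eqref{eq:loss}, $\bar I=O(\eta\log(1/\eta))$. Therefore $\bar Q\ge(1-o(1))\log(1/\eta)/\log(1/z)$. Use $J^*-D_{\min}\ge\eta\bar W$ and \eqref{eq:QWbar}, and let $z\uparrow\zeta$ and $\eps\downarrow0$.

\subsubsection{Case (c)}
Under the quota policy, the $n$ newest marked packets are never skipped. So $Q_i\ge(n-1)\wedge(X_i+I_i)$. If $I_i=1$, then $Q_i<n'$, and hence $X_i+1=Q_i<n'$. For $n'\le k\le n-1$, it follows that
\[
f_k(Q_i)\le f_k(X_i+I_i)\le f_k(X_i)-(2(k-n')+1)I_i.
\]
By (F3), $(2(k-n')+1)\bar I\le\sigma^2\Pr(Q\le k)$. Summing over $k$ gives $(n-n')^2\bar I\le\sigma^2\,\overline{(n-Q)^+}$. With \eqref{eq:backlog} and $n-n'\ge h$, we obtain
\[
\bar Q\le n+O(1)-h^2\bar I/\sigma^2.
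\]
Since $c\mu h^2=\sigma^2\delta$, this says that $\delta\bar I+c\mu\bar Q\le c\mu(n+O(1))$. By \eqref{eq:QWbar}, $\bar W\le\mu\bar Q+o(n)$. If $j\ge3$, packets below $v_{j-1}$ are sent with probability $o(\sqrt\eta)$, by \eqref{eq:starve}; if $j=2$, there are none. Thus \eqref{eq:loss} gives
\[
\mu(D+\eta\Delta_e-D_{\min})\le(1+o(1))\,c\mu h=(1+o(1))\,\mu\sigma\sqrt{\delta\eta}.
\]

For the converse, take the price policy. Fix $0<\tilde\sigma<\sigma$ and an integer $L$ with $E[(A_1-1)^2\mathbf 1\{A_1\le L\}]\ge\tilde\sigma^2$. We have
\[
f_k(Q_i)\ge f_k(X_i+I_i)\ge f_k(X_i)-(2k+1)I_i.
\]
With $k=x+L$, (F3) yields $\tilde\sigma^2\Pr(Q\le x)\le2(x+L+1)\bar I$ for all integers $x\ge0$. So $\Pr(Q+L+1\le y)\le2y\bar I/\tilde\sigma^2$ for all real $y\ge0$. Integrating the tail gives $\bar Q+L+1\ge\tilde\sigma^2/(4\bar I)$. By \eqref{eq:QWbar} and \eqref{eq:loss},
\[
\mu(J^*(\eta)-D_{\min})\ge\delta\bar I+\frac{c\tilde\sigma^2}{4(\beta+\eps)\bar I}-O(c)\ge\tilde\sigma\sqrt{\frac{c\delta}{\beta+\eps}}-O(c).
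\]
Since $\beta=1/\mu$ and $c=\mu\eta$, letting $\tilde\sigma\uparrow\sigma$ and $\eps\downarrow0$ completes the proof.

\end{document}
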